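# The secrecy capacity of writing on dirty paper

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the secrecy capacity and the secret-key capacity of the Gaussian wiretap channel with interference known in advance to the transmitter. Previously they were known, in general, only to within half a bit. We find the full message–key and rate–equivocation regions, for any number of antennas and arbitrarily correlated interference at the two receivers, provided the eavesdropper's channel is degraded once the interference is removed. Without this proviso we show that Gaussian codebooks can be strictly suboptimal. The method also gives the exact tradeoff between rate and estimation error in Gaussian information embedding and in noisy state amplification.

## 1. The problem and previous results

Logarithms are natural, and $\preceq$ is the positive semidefinite order. Alice sends $X_i\in\mathbb R^m$. Bob and Eve receive
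$$Y_i=H_1X_i+F_1S_i+N_{1i},\qquad Z_i=H_2X_i+F_2S_i+N_{2i}. \tag{1}$$
The noises are i.i.d. standard Gaussian vectors. The interference $S_i$ is i.i.d. $\mathcal N(0,Q)$ with $Q\succ0$, and only Alice knows $S^n$. We assume $H_1\ne0$ and impose $\mathbb E\|X^n\|^2\le nP$, with $P>0$.

Alice has a uniform message $M$, independent of $S^n$. From $(M,S^n)$ and private randomness she produces $X^n$ and a key $K$. Bob must recover $(M,K)$ with vanishing error probability.

* A **message–key pair** $(R_M,R_K)$ is achievable if the normalized logarithms of the two alphabet sizes tend to $R_M,R_K$, and $\frac1nH(M,K|Z^n)\to R_M+R_K$.
* A **rate–equivocation pair** $(R,R_e)$ is achievable if, with no key, the message rate tends to $R$ and $\liminf\frac1nH(M|Z^n)\ge R_e$.

Both regions are closed, by a diagonal argument. The basic case, introduced by Mitrpant, Vinck and Luo [3], adds an eavesdropper to Costa's channel [2]:
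$$Y=X+S+N_1,\qquad Z=X+S+\sqrt{1+\Delta}\,N_2,\qquad \Delta>0. \tag{2}$$

The best previous results known to me are as follows.

* **Secrecy capacity of (2).** Achievable regions appear in [3, 4]. They reach Costa's capacity $\frac12\log(1+P)$ when $\Delta Q\ge(1+P)(1+P+Q)$. For general parameters, El-Halabi, Liu, Georghiades and Shamai [5] found the capacity to within half a bit.
* **Key capacity of (2).** Khisti, Diggavi and Wornell [6] gave bounds within half a bit for $P\ge1$. These meet as $P\to\infty$ or $Q\to\infty$.
* **General channels with state.** The inner bound of Prabhakaran, Eswaran and Ramchandran [1] was improved by Goldfeld, Cuff and Permuter [7] and by Bunin et al. [8]. No matching converse was known for (1) or (2).
* **Related models.** Exact Gaussian results exist for sources independent of the communication channel [1, 10, 11]. The capacity stated in [9] concerns a different criterion, in which Eve is given $S^n$.

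## 2. Results

Write $W=(X,S)$. Let $\mathcal G$ be the set of centered jointly Gaussian triples $(U,X,S)$, independent of the noises, with $U$ finite-dimensional, $S\sim\mathcal N(0,Q)$ and $\mathbb E\|X\|^2\le P$.

**Theorem 1.** Suppose
$$H_2^{\mathsf T}H_2\preceq H_1^{\mathsf T}H_1, \tag{D}$$
with $F_1,F_2$ arbitrary. The message–key region is the union over $\mathcal G$ of the nonnegative pairs satisfying
$$R_M\le I(U;Y)-I(U;S),\qquad R_M+R_K\le I(U;Y)-I(U;Z).$$
The rate–equivocation region is the union over $\mathcal G$ of the pairs satisfying
$$0\le R_e\le R\le I(U;Y)-I(U;S),\qquad R_e\le I(U;Y)-I(U;Z).$$
The message–key region is unchanged if $(M,K)$ must be asymptotically uniform and independent of $Z^n$ in total variation.

The new part is the converse. Condition (D) does not make $Z$ a degraded version of $Y$. With single antennas it says only that Eve's signal-to-noise ratio is at most Bob's.

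For channel (2) the answer is explicit. For $\rho\in[-1,1]$ put
$$p=P(1-\rho^2),\qquad q=(\sqrt Q+\rho\sqrt P)^2,\qquad t=p+q.$$
For $r=e^{2R}\in[1,1+p]$ put
$$d(\rho,R)=\frac{\Big[\sqrt{qr}-\sqrt{p(1+t)(1+p-r)}\Big]_+^2}{(1+p)^2}. \tag{3}$$

**Theorem 2.** For channel (2) and $0\le R\le\frac12\log(1+P)$, define
$$\mathcal E(R)=\max_{\rho:\ 1+p\ge e^{2R}}\ \frac12\log\left(1+\frac{\Delta\,\big(t-d(\rho,R)\big)}{1+\Delta+t}\right).$$
The two regions are $R_M+R_K\le\mathcal E(R_M)$ and $R_e\le\min\{R,\mathcal E(R)\}$. In particular,
$$C_{\rm key}=\mathcal E(0),\qquad C_{\rm secrecy}=\max\{R:R\le\mathcal E(R)\}.$$

The next result has no eavesdropper and does not need (D). Let $A_j=[H_j\ F_j]$, $G_Y=A_1^{\mathsf T}A_1$ and $G_Z=A_2^{\mathsf T}A_2$. Define
$$c_G(\Sigma)=\tfrac12\log\det(I+G\Sigma),$$
and abbreviate $c_{G_Y}$ to $c_Y$, and similarly for other subscripts.

**Theorem 3.** Suppose Bob must decode a message of rate $R$ and estimate $W^n$, with per-letter loss $(w-\hat w)^{\mathsf T}\Theta(w-\hat w)$, where $\Theta\succeq0$. The least asymptotic mean loss is the minimum of $\operatorname{tr}\Theta D$ over $\Omega\succeq0$ and $D$ such that
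$$\Omega_{SS}=Q,\quad \operatorname{tr}\Omega_{XX}\le P,\quad 0\preceq D\preceq\Omega(I+G_Y\Omega)^{-1},\quad R\le c_Y(\Omega)+\tfrac12\log\frac{\det D_{SS}}{\det Q}.$$
In particular, for $Y=X+S+N_1$, the least mean-square error in estimating $X+S$ is
$$\min_{\rho:\ 1+p\ge e^{2R}}\frac{d(\rho,R)}{1+t}.$$

The last formula solves the information embedding problem of Grover, Wagner and Sahai [12], who determined its weighted cost to within a factor of 16. Its case $R=0$ is the asymptotic vector Witsenhausen problem, treated by Choudhuri and Mitra [13], and I claim no novelty there. Theorem 3 also determines the rate–distortion region for noisy state amplification, for which [14] gives non-matching bounds.

Finally, (D) cannot be dropped from Theorem 1.

**Theorem 4.** Let $Y=X+S+N_1$, $Z=X+\sqrt\varepsilon N_2$ and $P=Q=\varepsilon\le1/10$. Then
$$C_{\rm secrecy}\ge\frac{\varepsilon^2}{1+4\varepsilon+10\varepsilon^2}.$$
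On the other hand, every jointly Gaussian $(V,U,X,S)$ that meets the power constraint and has $I(U,V;Y)\ge I(U,V;S)$ satisfies
$$I(U;Y|V)-I(U;Z|V)\le\frac{\varepsilon^2}{2-4\varepsilon}.$$

The second number is strictly smaller than the first, and their ratio tends to $1/2$ as $\varepsilon\to0$. So even the two-layer bounds of [1, 7, 8] miss capacity here when evaluated with Gaussian variables. I do not determine the capacity when (D) fails.

### The idea

Our converse rests on a rate budget resembling one in [1], which treats the channel as a bit pipe. Its capacity pays both for the message and for a description of Alice's source, from which secrecy is then distilled. For sources $S_A,S_B$ independent of the channel, this gives the budget $R+I(U;S_A|S_B)\le I(X;Y)$. The converse in [1] relies on that independence and does not cover (2).

In this analogy the interference is Alice's source, Bob's channel output is his side information, and Costa's channel is the pipe. Our budget is
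$$R\le b(U):=I(X;Y|S)-I(U;S|Y)=I(W;Y)-I(S;U,Y). \tag{4}$$
We show that every code obeys this budget. An extremal inequality then replaces the code by one Gaussian $U$, with no loss in budget or secrecy. Finally, an added dirty-paper layer turns the budget into an achievable rate.

## 3. An extremal inequality

Let $(L,W^n)$ be arbitrary, with $\frac1n\sum_i\mathbb E W_iW_i^{\mathsf T}\preceq\Omega$. For $G\succeq0$, let $O_G^n$ have components $G^{1/2}W_i+N_i$, with fresh standard Gaussian noise.

An observation $AW_i+N_i$ is statistically equivalent to $O_{A^{\mathsf T}A}$, and we call $A^{\mathsf T}A$ its Gram matrix. In particular, $O_{G+\Psi}$ is equivalent to the pair $(O_G,O_\Psi)$ with independent noises. Define
$$\mathcal I_L(G)=\tfrac1nI(W^n;O_G^n|L),\qquad D_L(G)=\tfrac1n\sum_i\mathbb E\operatorname{Cov}(W_i|L,O_G^n).$$
The subscript $0$ means that $L$ is omitted. Thus $\frac1nI(L;O_G^n)=\mathcal I_0(G)-\mathcal I_L(G)$. Comparison with the linear estimator designed for covariance $\Omega$ gives
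$$D_L(G)\preceq D_0(G)\preceq\Omega(I+G\Omega)^{-1}. \tag{5}$$
We will also use the identity
$$I+(G'-G)\Sigma(I+G\Sigma)^{-1}=(I+G'\Sigma)(I+G\Sigma)^{-1}. \tag{6}$$

**Lemma 5.** Let $G,G'\succeq0$, with $G'\succeq G$ or $G'\preceq G$. Then
$$\mathcal I_L(G')-\mathcal I_L(G)\le\tfrac12\log\det\big(I+(G'-G)D_L(G)\big).$$
In the second case, $\Psi=G-G'$ satisfies $\Psi^{1/2}D_L(G)\Psi^{1/2}\prec I$.

*Proof.* Write $D=D_L(G)$. If $G'=G+\Psi$ with $\Psi\succeq 0$, the left side is $\frac1n[h(O_\Psi^n|O_G^n,L)-h(N^n)]$. Subadditivity, the Gaussian maximum-entropy bound and concavity of $\log\det$ bound this by $\frac12\log\det(I+\Psi^{1/2}D\Psi^{1/2})$.

If $G=G'+\Psi$, then
$$\mathcal I_L(G)-\mathcal I_L(G')=\tfrac1n\big[h(O_\Psi^n|O_{G'}^n,L)-h(N^n)\big].$$
Condition on a value of $(O_{G'}^n,L)$. The score of $O_\Psi^n$ is $-\mathbb E[N^n|O_\Psi^n]$. Its Fisher information matrix is therefore
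$$J=I-\mathbb E\operatorname{Cov}\big((\Psi^{1/2}W_i)_{i\le n}\,\big|\,O_\Psi^n\big),$$
which is positive definite by the Cramér–Rao inequality.

Stam's inequality states that $\frac1{2\pi e}e^{2h/k}\operatorname{tr}J\ge k$ in dimension $k$ (see [19]). After a linear change of variables it gives $h\ge\frac12\log\det(2\pi eJ^{-1})$.

Now bound $\det J$ by the product of the determinants of its $n$ diagonal blocks. Average over $i$ and over the conditioning, using concavity of $\log\det$. The average block is $I-\Psi^{1/2}D\Psi^{1/2}\succ0$. Hence
$$\mathcal I_L(G)-\mathcal I_L(G')\ge-\tfrac12\log\det(I-\Psi^{1/2}D\Psi^{1/2}).\qquad\square$$

Lemma 5, (5) and (6) give the familiar bound
$$\mathcal I_0(G')-\mathcal I_0(G)\le c_{G'}(\Omega)-c_G(\Omega)\qquad(G\preceq G'). \tag{7}$$

Next fix $\Sigma\succeq0$ and put $\Pi(G)=G(I+\Sigma G)^{-1}=2\nabla c_G(\Sigma)$. This map is a bijection from the positive semidefinite cone onto the convex set
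$$\mathcal P=\{\Pi\succeq0:\ \Sigma^{1/2}\Pi\Sigma^{1/2}\prec I\},$$
with inverse $\Pi\mapsto\Pi(I-\Sigma\Pi)^{-1}$. Both maps preserve order. For invertible matrices this follows from $\Pi^{-1}=G^{-1}+\Sigma$, and in general by continuity. Direct calculation gives
$$c_G(\Sigma)=-\tfrac12\log\det(I-\Pi(G)\Sigma),\qquad c_G(\Omega)-c_G(\Sigma)=\tfrac12\log\det\big(I+\Pi(G)(\Omega-\Sigma)\big), \tag{8}$$
$$\Pi(G')-\Pi(G)=(I+G'\Sigma)^{-1}(G'-G)(I+\Sigma G)^{-1}. \tag{9}$$

**Proposition 6.** Let $Y,Z,O$ be observations with any Gram matrices $G_Y,G_Z,G_O$ such that $G_Z\preceq G_O$. There is a single $\Sigma$, with $0\preceq\Sigma\preceq\Omega$, for which
$$f_0:=\tfrac1n\big[I(L;Y^n)-I(L;Z^n)\big]\ \le\ f(\Sigma):=c_Y(\Omega)-c_Y(\Sigma)-c_Z(\Omega)+c_Z(\Sigma),$$
$$g_0:=\tfrac1n\big[I(L;Y^n)+I(W^n;O^n|L)\big]\ \le\ g(\Sigma):=c_Y(\Omega)-c_Y(\Sigma)+c_O(\Sigma).$$

The proof uses channel enhancement, introduced in [15] and applied to secrecy in [16, 10]. We enhance all three observations. Step 3 proves an inequality for degraded observations of the type found in [17]. For Fisher information in secrecy converses, see [18].

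*Proof.* Assume $\Omega\succ0$. The singular case follows by using $\Omega+\eta I$ and compactness.

*Step 1: optimality conditions.* Let $\Sigma$ maximize $\min\{f-f_0,\ g-g_0\}$ over $0\preceq\Sigma\preceq\Omega$, and call the maximum $\mu$. We must show $\mu\ge0$.

No feasible direction has positive derivative for every function attaining the minimum. By the minimax theorem there is $\theta\in[0,1]$ such that
$$\mu=\theta(f(\Sigma)-f_0)+(1-\theta)(g(\Sigma)-g_0) \tag{10}$$
and $\Sigma$ maximizes $\operatorname{tr}C\Sigma'$ over $0\preceq\Sigma'\preceq\Omega$. Here
$$C=2\theta\nabla f(\Sigma)+2(1-\theta)\nabla g(\Sigma)=\theta\Pi_Z+(1-\theta)\Pi_O-\Pi_Y,\qquad \Pi_j=\Pi(G_j).$$
Write $C=\Lambda_+-\Lambda_-$, where $\Omega^{1/2}\Lambda_\pm\Omega^{1/2}$ are the positive and negative parts of $\Omega^{1/2}C\Omega^{1/2}$. The maximum of the linear functional is $\operatorname{tr}\Lambda_+\Omega$. So $\operatorname{tr}\Lambda_+(\Omega-\Sigma)+\operatorname{tr}\Lambda_-\Sigma=0$, which forces
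$$\Lambda_+(\Omega-\Sigma)=0,\qquad\Lambda_-\Sigma=0. \tag{11}$$

*Step 2: enhancement.* Define
$$\tilde\Pi_Z=\Pi_Z+\Lambda_-,\qquad\tilde\Pi_O=\Pi_O+\Lambda_-,\qquad\tilde\Pi_Y=\Pi_Y+\Lambda_+=\theta\tilde\Pi_Z+(1-\theta)\tilde\Pi_O. \tag{12}$$
The first two lie in $\mathcal P$ by (11), and the third does by convexity. Let $\tilde G_Z,\tilde G_O,\tilde G_Y$ be their preimages under $\Pi$. Order preservation and $G_Z\preceq G_O$ give
$$\tilde G_j\succeq G_j\ \text{ for each } j,\qquad\tilde G_Z\preceq\tilde G_Y\preceq\tilde G_O.$$
By (8) and (11),
$$c_{\tilde Z}(\Sigma)=c_Z(\Sigma),\quad c_{\tilde O}(\Sigma)=c_O(\Sigma),\quad c_{\tilde Y}(\Omega)-c_{\tilde Y}(\Sigma)=c_Y(\Omega)-c_Y(\Sigma). \tag{13}$$
We have
$$\theta f_0+(1-\theta)g_0=\tfrac1nI(L;Y^n)-\theta\mathcal I_0(G_Z)+\theta\mathcal I_L(G_Z)+(1-\theta)\mathcal I_L(G_O).$$
Apply data processing to the three positive terms. This bounds the expression by
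$$\big[\mathcal I_0(\tilde G_Y)-\theta\mathcal I_0(G_Z)\big]+\big[\theta\mathcal I_L(\tilde G_Z)+(1-\theta)\mathcal I_L(\tilde G_O)-\mathcal I_L(\tilde G_Y)\big]. \tag{14}$$
Use (7) for $G_Z\preceq\tilde G_Y$ with weight $\theta$, and for $0\preceq\tilde G_Y$ with weight $1-\theta$. The first bracket is then at most $c_{\tilde Y}(\Omega)-\theta c_Z(\Omega)$.

*Step 3: the second bracket.* By Lemma 5 it is at most $\Phi(D_L(\tilde G_Y))$, where
$$\Phi(D)=\tfrac\theta2\log\det\big(I+(\tilde G_Z-\tilde G_Y)D\big)+\tfrac{1-\theta}2\log\det\big(I+(\tilde G_O-\tilde G_Y)D\big).$$
Both matrix differences are semidefinite. So $\Phi$ is concave on the convex set $\{D\succeq0:\Psi^{1/2}D\Psi^{1/2}\prec I\}$, where $\Psi=\tilde G_Y-\tilde G_Z$. This set contains both $D_L(\tilde G_Y)$ and $D^*=\Sigma(I+\tilde G_Y\Sigma)^{-1}$.

The gradient of $\log\det(I+BD)$ in $D$ is $(I+BD)^{-1}B$. Thus (6), (9) and (12) give
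$$2\nabla\Phi(D^*)=(I+\tilde G_Y\Sigma)\big[\theta\tilde\Pi_Z+(1-\theta)\tilde\Pi_O-\tilde\Pi_Y\big](I+\Sigma\tilde G_Y)=0.$$
The second bracket is therefore at most
$$\Phi(D^*)=\theta c_{\tilde Z}(\Sigma)+(1-\theta)c_{\tilde O}(\Sigma)-c_{\tilde Y}(\Sigma).$$
By (13), the bounds on the two brackets add up to $\theta f(\Sigma)+(1-\theta)g(\Sigma)$. Now (10) gives $\mu\ge0$. $\square$

The right sides have a Gaussian interpretation. Take $W=U+W'$, with independent $U\sim\mathcal N(0,\Omega-\Sigma)$ and $W'\sim\mathcal N(0,\Sigma)$. Then $f(\Sigma)$ and $g(\Sigma)$ are the values of $f_0$ and $g_0$ for $n=1$ and $L=U$.

## 4. The converse in Theorem 1

Under (D) we have $H_2=\Gamma H_1$ for some matrix with $\|\Gamma\|\le1$. Hence, for $w=(x,s)$,
$$A_2w=\Gamma A_1w+(F_2-\Gamma F_1)s. \tag{15}$$
So Eve's output can be simulated from $(Y,S)$: add independent $\mathcal N(0,I-\Gamma\Gamma^{\mathsf T})$ noise to $\Gamma Y+(F_2-\Gamma F_1)S$.

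The following lemma is Costa's construction [2], applied conditionally on $U$.

**Lemma 7.** Every triple in $\mathcal G$ has $I(U;Y)-I(U;S)\le b(U)$. If $b(U)>-\infty$, there is $U'$ with $(U',X,S)\in\mathcal G$ such that
$$I(U';Y)-I(U';S)=b(U),\qquad\operatorname{Cov}(W|U',Y)\preceq\operatorname{Cov}(W|U,Y).$$
Under (D), it also satisfies $I(U';Y)-I(U';Z)\ge I(U;Y)-I(U;Z)$.

*Proof.* The chain rule gives
$$I(U;Y)-I(U;S)=I(U,S;Y)-I(S;U,Y)\le b(U). \tag{16}$$
If $b(U)>-\infty$, then $\operatorname{Cov}(S|U,Y)$ is invertible. Put
$$\Xi=X-\operatorname{Cov}(X,S|U,Y)\operatorname{Cov}(S|U,Y)^{-1}S,\qquad U'=(U,\Xi).$$
Then $\Xi$ and $S$ are independent given $(U,Y)$, so $I(S;U',Y)=I(S;U,Y)$. Also $(U',S)$ determines $W$, so $I(U',S;Y)=I(W;Y)$. The identity in (16), applied to $U'$, gives the claimed equality. The covariance inequality holds because $U'$ contains $U$.

Under (D), conditional independence and the simulation above give
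$$I(\Xi;Y|U)=I(\Xi;Y,S|U)\ge I(\Xi;Z|U).$$
This proves the last claim. $\square$

Now take a sequence of codes. In the message–key problem set $L=(M,K)$, $R=R_M$ and $R_s=R_M+R_K$. In the equivocation problem set $L=M$ and $R_s=R_e$; there $R_e\le R$ is immediate.

Fano's inequality gives $H(L|Y^n)=o(n)$. Therefore
$$I(L;Y^n)-I(L;Z^n)=H(L|Z^n)-H(L|Y^n)\ge nR_s-o(n). \tag{17}$$
It also gives the block form of the budget (4):
$$\begin{aligned}I(W^n;Y^n)&\ge I(M,S^n;Y^n)\ge I(M,S^n;L,Y^n)-H(L|Y^n)\\&=I(S^n;L,Y^n)+nR-o(n).\end{aligned} \tag{18}$$

To apply Proposition 6, fix $\eta\in(0,1)$. Let $Z_\eta$ be the degraded version of $Z$ with Gram matrix $(1-\eta)G_Z$. Let
$$S_\gamma=\sqrt\gamma\,S+N_3,\qquad O=(Y,S_\gamma),$$
where $N_3$ is fresh standard Gaussian noise. By (15),
$$(1-\eta)\|A_2w\|^2\le\|A_1w\|^2+\eta^{-1}\|F_2-\Gamma F_1\|^2\|s\|^2.$$
So $(1-\eta)G_Z\preceq G_O$ whenever $\gamma\ge\eta^{-1}\|F_2-\Gamma F_1\|^2$.

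By data processing, (17) remains true with $Z_\eta$ in place of $Z$, and the final bound in (18) remains true with $S_\gamma$ in place of $S$. Moreover,
$$\begin{aligned}ng_0&=I(W^n;Y^n)+h(S_\gamma^n|L,Y^n)-h(N_3^n)\\&=I(W^n;Y^n)-I(S_\gamma^n;L,Y^n)+nI(S;S_\gamma).\end{aligned}$$
The same identity holds for a Gaussian triple with $n=1$ and $L=U$.

Choose $\eta_n\to0$ and admissible $\gamma_n\to\infty$. Apply Proposition 6 with $\Omega_n=\frac1n\sum_i\mathbb EW_iW_i^{\mathsf T}$. It yields triples in $\mathcal G$, with parameters $(\Omega_n,\Sigma_n)$, such that
$$R_s-o(1)\le I(U;Y)-I(U;Z_{\eta_n}),\qquad R-o(1)\le I(W;Y)-I(S_{\gamma_n};U,Y).$$
For any fixed $\gamma$ and all large $n$, data processing lets us replace $\gamma_n$ by $\gamma$.

The matrices $(\Omega_n,\Sigma_n)$ are bounded, so pass to a convergent subsequence. By continuity, the limiting triple satisfies
$$R_s\le I(U;Y)-I(U;Z),\qquad R\le I(W;Y)-I(S_\gamma;U,Y)\quad\text{for all }\gamma.$$
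As $\gamma\to\infty$,
$$I(S_\gamma;U,Y)=\tfrac12\log\frac{\det(I+\gamma Q)}{\det(I+\gamma\operatorname{Cov}(S|U,Y))}\ \longrightarrow\ I(S;U,Y).$$
Hence $R\le b(U)$, and Lemma 7 completes the converse. $\square$

## 5. Achievability in Theorem 1

This is the one-layer scheme of [1, 4], analyzed as in [7, 8]. We include the argument to cover continuous alphabets and the power constraint.

We use the soft-covering lemma for general alphabets [20]. Draw $\lceil e^{nR}\rceil$ codewords i.i.d. from $P_U^n$, and send a uniformly chosen one through a memoryless channel $P_{V|U}$. If $R>I(U;V)$, the expected total variation distance between the output law and $P_V^n$ tends to zero.

**Lemma 8.** Let $(U,X,S)$ be any triple, not necessarily Gaussian, with $S\sim\mathcal N(0,Q)$ and $\mathbb E\|X\|^2<P$. Suppose nonnegative rates satisfy
$$R_K+R'>I(U;S),\qquad R_0+R_1+R_K+R'<I(U;Y).$$
Then there are codes with $\|X^n\|^2\le nP$ always, carrying a message $M=(M_0,M_1)$ of rates $(R_0,R_1)$ and a key of rate $R_K$, with these properties:

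1. Bob recovers the message, the key and a codeword $U^n$ with probability tending to one.
2. If $U$ has finite variance, the empirical second moments of $(U_i,W_i,Y_i)$ converge in probability to those of $(U,W,Y)$.
3. If also $R_0+R'>I(U;Z)$, then $(M_1,K)$ is asymptotically uniform and independent of $Z^n$ in total variation.

*Proof.* Draw i.i.d. codewords $U^n(m_0,m_1,k,j)$, where $j$ has rate $R'$. Consider an ideal experiment. All four indices are independent and uniform, $(X^n,S^n)$ is generated from the codeword through $P_{XS|U}$, and (1) is applied.

Averaged over codebooks, the following hold in this experiment.

* By soft covering for each message, the law of $(M,S^n)$ is within $o(1)$ in total variation of the required product law.
* By the random channel coding theorem, Bob decodes all the indices.
* By the law of large numbers, property 2 holds, and the power constraint holds with probability tending to one.
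* Under the extra hypothesis, soft covering for each $(m_1,k)$ gives property 3.

Fix a sequence of codebooks for which all these errors vanish. Given the actual $(M,S^n)$, Alice samples $(K,j,X^n)$ from its conditional law in the ideal experiment. By the first point, the actual and ideal joint laws differ by $o(1)$ in total variation. She sends zero if the power constraint would fail, which changes the law by a further $o(1)$. $\square$

Property 3 implies $H(M_1,K|Z^n)=n(R_1+R_K)-o(n)$, by coupling and Fano's inequality.

Suppose first that the mutual-information inequalities of Theorem 1 and the power constraint are strict.

* For a message–key pair, take $R_0=0$, $R_1=R_M$, and $R'$ just below $I(U;Y)-R_M-R_K$.
* For a rate–equivocation pair, take $R_K=0$, $R_1=R_e$, $R_0=R-R_e$, and $R'$ just below $I(U;Y)-R$.

To reach the boundary, replace $(U,X)$ by $((U,\xi),X+\xi)$, with independent $\xi\sim\mathcal N(0,\eta I)$. Since $H_1\ne0$, this strictly increases $I(U;Y)$. It leaves $I(U;S)$ and $\operatorname{Cov}(W|U,Y)$ unchanged, and it changes the other quantities continuously.

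Reduce any positive secret rate slightly; if the secret rate is zero, property 3 is not needed. Send $X=0$ in a fraction $O(\eta)$ of the channel uses to restore the power constraint. Letting $\eta\to0$ proves Theorem 1. $\square$

## 6. Proof of Theorem 2

Exchange the roles of $G$ and $\Sigma$ in the map $\Pi$ of Section 3. This shows that, as $\Sigma=\operatorname{Cov}(W|U)$ ranges over $0\preceq\Sigma\preceq\Omega$, the matrix $D=\operatorname{Cov}(W|U,Y)=\Sigma(I+G_Y\Sigma)^{-1}$ ranges over the whole interval
$$0\preceq D\preceq\operatorname{Cov}(W|Y)=\Omega(I+G_Y\Omega)^{-1}. \tag{19}$$
By Lemma 7, we may replace $I(U;Y)-I(U;S)$ by $b(U)$ in Theorem 1.

Write $T=X+S=\sqrt q\,\bar S+X'$, where $\bar S=\pm S/\sqrt Q$ and $X'$ is independent of $S$ with variance $p$. The feasible pairs $p,q\ge0$ are those with $p+(\sqrt q-\sqrt Q)^2\le P$. With $t=p+q$, condition (19) becomes
$$0\preceq\begin{pmatrix}a&c\\c&d\end{pmatrix}:=(1+t)\operatorname{Cov}\big((\bar S,T)\,|\,U,Y\big)\preceq\begin{pmatrix}1+p&\sqrt q\\ \sqrt q&t\end{pmatrix}.$$
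We have $b(U)=\frac12\log a$. If $\sigma=\operatorname{Var}(T|U)$, then $\sigma/(1+\sigma)=d/(1+t)$. Hence
$$I(U;Y)-I(U;Z)=\frac12\log\left[\frac{1+t}{1+\Delta+t}\Big(1+\Delta-\frac{\Delta d}{1+t}\Big)\right]=\frac12\log\left(1+\frac{\Delta(t-d)}{1+\Delta+t}\right). \tag{20}$$

So we must minimize $d$ subject to $a\ge r=e^{2R}$. The case $t=0$ is trivial. Given $a\in[0,1+p]$ and $d\in[0,t]$, a suitable $c$ exists exactly when
$$\sqrt q\le\sqrt{ad}+\sqrt{(1+p-a)(t-d)}.$$
Define angles in $[0,\pi/2]$ by
$$a=(1+p)\cos^2\varphi,\quad r=(1+p)\cos^2\varphi_r,\quad d=t\sin^2\psi,\quad q=(1+p)\,t\sin^2\chi.$$
The constraints become $\varphi\le\varphi_r$ and $\sin\chi\le\sin(\varphi+\psi)$. The least $\psi$ is $[\chi-\varphi_r]_+$, attained at $\varphi=\min\{\chi,\varphi_r\}$. Expanding $\sin(\chi-\varphi_r)$ and using $(1+p)t-q=p(1+t)$ gives (3).

At fixed $q$ and $r$, the optimal value
$$\frac d{1+t}=\frac{\big[\sqrt{qr/(1+t)}-\sqrt{p(1+p-r)}\big]_+^2}{(1+p)^2}$$
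is nonincreasing in $p$. So (20) is nondecreasing in $p$, and full power is optimal. Setting $\sqrt q-\sqrt Q=\rho\sqrt P$ gives the stated parametrization. Conversely, every $\rho\in[-1,1]$ is realized by $X=\rho\sqrt{P/Q}\,S+X'$. $\square$

**Consequences.**

1. At $R=\frac12\log(1+P)$ we must have $\rho=0$ and $d=Q/(1+P)$. So the secrecy capacity equals Costa's capacity *if and only if* $\Delta Q\ge(1+P)(1+P+Q)$. The sufficient condition of [3, 4] is thus necessary.

2. As $P\to0$, expanding (3) at $r=1$ gives
$$C_{\rm key}=\frac P2\cdot\frac{\Delta(\sqrt Q+\sqrt{1+Q})^2}{1+\Delta+Q}+o(P).$$

3. Neither Gaussian bound of [6] is tight in general. The upper bound there is (20) with $\rho=1$ and $d=0$. The lower bound uses $U=X+S$, which has $d=0$ and requires $p\ge t/(1+t)$. (The arXiv version of [6] prints this constraint with $P+Q$ in place of $t$, which slightly overstates the rate.) For $P=Q=\Delta=1$, the two bounds are about $0.368$ and $0.339$ bits, while $C_{\rm key}\approx0.343$ bits.

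## 7. Proof of Theorem 3

*Converse.* Given a code, let $\Omega=\frac1n\sum_i\mathbb EW_iW_i^{\mathsf T}$ and $D=D_M(G_Y)$. The mean loss is at least $\operatorname{tr}\Theta D$, and (5) gives the matrix constraint. The maximum-entropy bound gives
$$I(W^n;Y^n)\le nc_Y(\Omega),\qquad I(S^n;M,Y^n)\ge\frac n2\log\frac{\det Q}{\det D_{SS}}.$$
Substitute these in (18) with $L=M$, and pass to a convergent subsequence.

*Achievability.* By (19), any feasible $(\Omega,D)$ comes from a Gaussian triple with $\operatorname{Cov}(W|U,Y)=D$ and $b(U)\ge R$. Apply Lemmas 7 and 8, with the boundary argument of Section 5. Bob decodes the codeword and applies the Gaussian conditional-mean estimator letter by letter. The empirical loss converges in probability to at most $\operatorname{tr}\Theta D$, up to the arbitrarily small contribution of idle channel uses.

Let Bob output zero if his estimate has energy above $n(\operatorname{tr}\Omega+1)$. This event has vanishing probability. The empirical loss is then at most a constant times $1+\|S^n\|^2/n$, which is uniformly integrable. So the loss also converges in mean.

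The scalar formula is the minimization of $\operatorname{Var}(T|U,Y)=d/(1+t)$ carried out in Section 6. $\square$

*Noisy state amplification.* In the problem of [14], the state can be written as $S+S_0$, where Alice knows $S$, and $S_0$ is an independent Gaussian that she does not know. Bob sees $Y=X+S+N$, with $N=S_0+N_0$ and $N_0$ the channel noise. He estimates $S+S_0$. With $\kappa=\operatorname{Var}S_0/\operatorname{Var}N$,
$$S+S_0=\big[(1-\kappa)S-\kappa X\big]+\kappa Y+(S_0-\kappa N).$$
The last term is independent of $(W^n,Y^n)$. So the optimal distortion at rate $R$ is $(1-\kappa)\operatorname{Var}S_0$ plus the value in Theorem 3 for the functional $(1-\kappa)S-\kappa X$, after scaling $Y$ to unit noise variance.

## 8. Proof of Theorem 4

*A non-Gaussian scheme.* Let $U$ be a uniform sign, independent of $S$, and send $X=US$. Each of $S$ and $X$ is independent of $U$, so $I(U;S)=I(U;Z)=0$. By Lemma 8, with a vanishing fraction of idle channel uses, $C_{\rm secrecy}\ge I(U;Y)$.

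Given $U$, the output $Y$ is centered Gaussian with variance $1+2\varepsilon+2\varepsilon U$. Pinsker's inequality and Cauchy–Schwarz give
$$I(U;Y)\ge\tfrac12\mathbb E\big[\mathbb E[U|Y]^2\big]\ge\frac{\operatorname{Cov}(U,Y^2)^2}{2\operatorname{Var}(Y^2)}=\frac{4\varepsilon^2}{2(2+8\varepsilon+20\varepsilon^2)}.$$

*Gaussian schemes.* Let $\Sigma$ be a covariance matrix for a Gaussian pair $(X,S)$, with $0<\Sigma_{SS}\le\varepsilon$. Under this covariance put
$$y=\operatorname{Var}Y,\qquad z=\Sigma_{XX}+\varepsilon,\qquad k=\operatorname{Cov}(S,Y)/y,\qquad v=\operatorname{Var}(S|Y)\in(0,\varepsilon].$$
Let $\lambda=\varepsilon/(1-2\varepsilon)$. We claim that $F(\Sigma)=\log y-\log z-\lambda\log v$ is nonincreasing in the semidefinite order.

Its derivative in the direction $(x,s)^{\mathsf T}(x,s)$ is
$$\frac{(x+s)^2}y-\frac{x^2}z-\frac{\lambda\zeta^2}v,\qquad\zeta=s-k(x+s).$$
The orthogonal decomposition $X+N_1=(1-k)Y-(S-kY)$ gives
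$$(1-k)^2y=\Sigma_{XX}+1-v\ \ge\ \Sigma_{XX}+1-\varepsilon\ \ge\ z+v/\lambda.$$
In particular $k\neq1$. By Cauchy–Schwarz,
$$(1-k)^2(x+s)^2=(x+\zeta)^2\le\Big(z+\frac v\lambda\Big)\Big(\frac{x^2}z+\frac{\lambda\zeta^2}v\Big).$$
Together these show that the derivative is nonpositive. Every positive semidefinite direction is a sum of such rank-one directions, so the claim follows.

Now compare $F$ at $\operatorname{Cov}(W|U,V)\preceq\operatorname{Cov}(W|V)$. Both matrices lie in its domain, because $I(U,V;S)\le I(U,V;Y)<\infty$. We get
$$I(U;Y|V)-I(U;Z|V)\le\lambda I(U;S|V,Y)\le\lambda I(U,V;S|Y).$$
Finally,
$$I(U,V;S|Y)=I(U,V;Y|S)-\big[I(U,V;Y)-I(U,V;S)\big]\le I(X;Y|S)\le\varepsilon/2.$$
This gives the bound $\lambda\varepsilon/2=\varepsilon^2/(2-4\varepsilon)$. It is strictly below the rate of the sign scheme, because $8\varepsilon+10\varepsilon^2<1$. $\square$
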